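\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage{algorithm,algorithmic}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\EFone}{\mathrm{EF1}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\CMMS}{\mathrm{CMMS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{\bfseries Four-Sevenths of the Maximin Share\\ Under Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maximin share ($\MMS$) fairness for indivisible goods and additive valuations under cardinality constraints: the goods come in categories, and each category limits how many of its goods one agent may receive. Biswas and Barman showed that every agent can be given $1/3$ of her maximin share in this model. Hummel and Hetland raised the factor to $1/2$, and all known guarantees tend to $1/2$ as the number of agents grows.

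We prove that a $4/7$-$\MMS$ allocation always exists, for any number of agents and categories and for arbitrary limits. A $(4/7-\eta)$-$\MMS$ allocation can be computed in time polynomial in the input size and $1/\eta$. The proof combines the lone-divider method with a reduction that serves a group of agents at once and that is available whenever the lone divider gets stuck.
\end{abstract}

\section{Introduction}
Dividing indivisible goods fairly is a basic problem of computational social choice, with applications such as assigning course seats and settling estates. Proportionality cannot be promised when goods cannot be split, and a standard substitute is the \emph{maximin share} of Budish~\cite{Bud11}. An agent's maximin share is the value she secures by dividing the goods into as many bundles as there are agents and keeping the worst one. Allocations that give everyone this much need not exist~\cite{KPW18}. One therefore looks for $\alpha$-$\MMS$ allocations, which give everyone an $\alpha$ fraction of it.

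Applications often restrict the bundles as well. When laboratories share instrument time, for instance, each may be limited to a few slots per instrument. Biswas and Barman~\cite{BB18} modeled such rules as \emph{cardinality constraints}, that is, as a partition matroid. They proved that allocations that are envy-free up to one good ($\EFone$) and allocations that are $1/3$-$\MMS$ both exist and can be found efficiently. Hummel and Hetland~\cite{HH22} improved the second guarantee. For $n$ agents they obtained the factor $n/(2n-1)$ in polynomial time, and they proved that the factor $\sqrt n/(2\sqrt n-1)$ is always attainable. To our knowledge, no constant larger than $1/2$ was known for all $n$.\\

\noindent
{\bf Our Contributions:} The following results hold for additive valuations and arbitrary cardinality constraints.
\begin{enumerate}
\item A $4/7$-$\MMS$ allocation always exists (Theorem~\ref{thm:exist}). This improves the best constant from $1/2$ to $4/7$, and it exceeds $\sqrt n/(2\sqrt n-1)$ for every $n\ge17$.
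\item For every $\eta>0$, a $(4/7-\eta)$-$\MMS$ allocation can be computed in polynomial time (Theorem~\ref{thm:algo}). For small $\eta$ this exceeds $n/(2n-1)$ for every $n\ge5$.
\item The usual lone-divider argument, which gives $2/3$ without constraints, cannot give a constant above $1/2$ here (Section~\ref{sec:barrier}).
\end{enumerate}

The third item also motivates our method. We show that a divider gets stuck only if she sees a number of highly valued goods, together with value that is spread over almost all the goods of certain categories. One highly valued good and a share of the \emph{worst} goods of each category are then enough for her. A group of stuck agents can be served in this way without lowering any other agent's maximin share.

\subsection{Related Work}
Without constraints, the factor $2/3$ is due to Kurokawa, Procaccia, and Wang~\cite{KPW18}. The best known factor is $7/9$~\cite{HZ25}, and no factor above $20/21$ is possible~\cite{EG26}. The latter bound applies to our model too.

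Under cardinality constraints, the factor $1/3$ of~\cite{BB18} was first improved to $11/30$ by Li and Vetta~\cite{LV21}, who treat all hereditary set systems. Hummel~\cite{Hum24} later proved the existence of $1/2$-$\MMS$ allocations in that generality. The work closest to ours is~\cite{HH22}, which also gives $2/3$ when there is a single category. Kinoshita and Igarashi~\cite{KI26} allow lower quotas as well, and obtain $2n/(3n-1)$ for one category and $n/(2n-1)$ for many.

Several of our tools come from this literature. The lone-divider method with envy-free matchings appears in~\cite{KPW18,AS22}, and it is used under constraints in~\cite{HH22,Hum24}. The invariant behind it is captured by the residual maximin share~\cite{AFMMR26}. Ordered instances are due to Bouveret and Lema\^itre~\cite{BL16}. They were adapted to categories in~\cite{HH22}, along with reductions that remove a single agent. From~\cite{BB18} we use the $\EFone$ algorithm and the idea of balancing two bundles by exchanges. Our pricing arguments are in the style of the weighting functions used in bin packing. The new ingredients are the description of a stuck divider (Lemma~\ref{lem:stuck}) and its use to serve a group (Lemma~\ref{lem:group}).

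\section{Notation and Preliminaries}
There are $n$ agents and $m$ goods, and agent $i$ has a nonnegative additive valuation $v_i$. The goods are partitioned into categories $C_1,\dots,C_\ell$ with integer thresholds $k_h\ge |C_h|/n$. A set is \emph{feasible} if it has at most $k_h$ goods of each $C_h$. Let $\mathcal F$ be the set of partitions of all the goods into $n$ feasible sets. The maximin share of agent $i$ is
\[
\CMMS_i:=\max_{(P_1,\dots,P_n)\in\mathcal F}\ \min_{j\in[n]} v_i(P_j).
\]
An allocation $(A_1,\dots,A_n)\in\mathcal F$ is \emph{$\alpha$-$\MMS$} if $v_i(A_i)\ge\alpha\,\CMMS_i$ for all $i$. We write $x^+=\max\{x,0\}$, and $f(S)=\sum_{g\in S}f(g)$ for any function $f$ on goods.

We may assume that $1\le k_h\le|C_h|$. We then add goods of value zero until $|C_h|=nk_h$, which changes no share. From now on, a \emph{bundle} is a set with exactly $k_h$ goods of every $C_h$. If a set $R$ has $rk_h$ goods of every $C_h$, then any $r$ disjoint feasible subsets of $R$ can be \emph{completed} to a partition of $R$ into $r$ bundles.

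We may also assume that the instance is \emph{ordered}, meaning that each category is listed in an order along which all agents' values are nonincreasing. Indeed, one can sort each agent's values within each category, which preserves her share. An allocation of the sorted instance converts back without loss: within each category, the owners of the first, second, \dots\ goods pick their favorite remaining goods in turn~\cite{BL16,HH22}.

We use two known results.

\begin{lemma}[\cite{BB18}]\label{lem:ef1}
Let $e$ agents have nonnegative additive valuations $u_i$ on a set $L$ that has at most $ek_h$ goods of each $C_h$. One can partition $L$ in polynomial time into feasible sets $L_1,\dots,L_e$ that form an $\EFone$ allocation. In particular, if $u_i(g)\le\eps_i$ for all $g$, then $u_i(L_i)\ge u_i(L_j)-\eps_i$ for all $j$, and hence $u_i(L_i)\ge u_i(L)/e-\eps_i$.
\end{lemma}

\begin{lemma}[\cite{AS22}]\label{lem:efm}
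Consider a bipartite graph between $r\ge1$ agents and $r$ bundles in which some agent is adjacent to every bundle. One can find in polynomial time a nonempty \emph{envy-free matching}, that is, a nonempty matching such that no unmatched agent is adjacent to a matched bundle.
\end{lemma}

\section{Main Results}

\begin{restatable}{theorem}{EXIST}\label{thm:exist}
Every fair division instance with additive valuations and cardinality constraints ($\mathcal F\ne\emptyset$) has a $4/7$-$\MMS$ allocation.
\end{restatable}

Section~\ref{sec:exist} proves this theorem, apart from one lemma about a single agent, which is proved in Section~\ref{sec:stuck}.

\begin{restatable}{theorem}{ALGO}\label{thm:algo}
Given a fair division instance with additive valuations and cardinality constraints ($\mathcal F\ne\emptyset$), and given $\eta>0$, one can compute a $(4/7-\eta)$-$\MMS$ allocation in time polynomial in the input size and $1/\eta$.
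\end{restatable}

The proof is in Section~\ref{sec:algo}.

\section{Existence of $4/7$-MMS Allocations: Proof of Theorem~\ref{thm:exist}}\label{sec:exist}
An agent with share zero is content with any bundle, so we may replace her valuation by one that gives every good value $1$. After scaling, we may thus assume that $\CMMS_i\ge7$ for all $i$. A set is \emph{acceptable} to an agent if she values it at least $4$. Our goal is to give every agent an acceptable bundle.

For a set $S$ of $e\le n$ goods, let $L(S)$ consist of the last $ek_h-|S\cap C_h|$ goods of $C_h\setminus S$, for every $h$. Then $S\cup L(S)$ has $ek_h$ goods of each $C_h$. Algorithm~\ref{alg:main} runs the lone-divider method. If that method does not finish, the algorithm cancels its work, divides a set of the form $S\cup L(S)$ among $|S|$ agents, and recurses.

\begin{algorithm}[ht]
\caption{Lone divider with group reductions}\label{alg:main}
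{\bf Input:} An ordered instance with $|C_h|=nk_h$ for all $h$ and $\CMMS_i\ge7$ for all $i$.\\
{\bf Output:} An allocation that gives every agent an acceptable bundle.
\begin{algorithmic}[1]
\STATE If $n=0$, return.
\STATE If $v_i(g)\ge4$ for some $i$ and $g$, give $\{g\}\cup L(\{g\})$ to $i$, recurse on the rest, and return.\label{step:single}
\STATE Set $Z\leftarrow[n]$, and let $R$ be the set of all goods.
\WHILE{$Z\ne\emptyset$ and some agent of $Z$ can split $R$ into $|Z|$ bundles acceptable to her}
\STATE Join each agent of $Z$ to the bundles of this split that she accepts, and apply Lemma~\ref{lem:efm}.
\STATE Assign the matched bundles tentatively. Remove them from $R$ and their owners from $Z$.
\ENDWHILE
\STATE If $Z=\emptyset$, return the tentative assignment. Otherwise cancel it.
\STATE Use Lemma~\ref{lem:group} to divide a set $S\cup L(S)$ among $|S|$ agents, and recurse on the rest.\label{step:group}
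\end{algorithmic}
\end{algorithm}

The recursion is justified by the following lemma, whose case $e=1$ is in~\cite{HH22}.

\begin{lemma}\label{lem:valid}
Let $|S|=e<n$. Deleting $S\cup L(S)$ and any $e$ agents does not decrease the maximin share of any remaining agent.
\end{lemma}
\begin{proof}
In an optimal partition of a remaining agent, we can choose $n-e$ bundles that avoid $S$. Together they contain $(n-e)k_h$ goods of $C_h\setminus S$, while the reduced instance keeps the \emph{first} $(n-e)k_h$ goods of $C_h\setminus S$. Replace the $j$th of the former goods by the $j$th of the latter, for all $j$ and $h$. No bundle loses value.
\end{proof}

Suppose that the loop ends with $Z\neq\emptyset$, after $q=n-|Z|$ bundles have been removed. Each agent of $Z$ values every good below $4$, by Step~\ref{step:single}. She also values every removed bundle below $4$, because the matchings were envy-free. We will show that she has the following structure.

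\begin{definition}\label{def:witness}
Fix a valuation $v$ and a set $R$ obtained by deleting $q<n$ disjoint bundles. Given numbers $b_1,\dots,b_\ell\ge0$ and $0<\eps<1$, write $b(g)=b_h$ for $g\in C_h$, and put
\[
\delta(g)=\bigl(b(g)-v(g)\bigr)^+,\qquad
\gamma(g)=\bigl(v(g)-b(g)-4+\eps\bigr)^+,\qquad
\Gamma=\sum_h k_h\min\{b_h,\eps\}.
\]
Let $H=\{g\in R:\gamma(g)>0\}$. The numbers $(b_1,\dots,b_\ell,\eps)$ form a \emph{witness} if
\[
\text{(W1)}\ \ \Gamma>3,\qquad
\text{(W2)}\ \ |H|\le n-q,\qquad
\text{(W3)}\ \ \gamma(H)>3q+\delta(R).
\]
\end{definition}

One should think of $b_h$ as a level that most goods of $C_h$ reach, and of $H$ as the highly valued goods. Condition (W1) says that the levels are spread over enough goods of a bundle. Condition (W3) says that there are enough highly valued goods to make up for the goods that fall below their level.

\begin{lemma}\label{lem:stuck}
Consider an agent whose maximin share is at least $7$ and who values every good below $4$. Let $R$ be obtained by deleting $q<n$ disjoint bundles, each of which she values below $4$. If she cannot split $R$ into $n-q$ acceptable bundles, then she has a witness.
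\end{lemma}

We prove this lemma in Section~\ref{sec:stuck}. The next lemma turns witnesses into a reduction.

\begin{lemma}\label{lem:group}
Let $R$ be obtained by deleting $q<n$ disjoint bundles. Let $Z$ be a set of $n-q$ agents, each of whom values every good below $4$ and has a witness for $R$. Given the witnesses, one can find in polynomial time a nonempty set $Y\subseteq Z$, a set $S$ of $|Y|$ goods, and a partition of $S\cup L(S)$ that gives every agent of $Y$ an acceptable bundle.
\end{lemma}
\begin{proof}
We use the subscript $i$ for the data of agent $i$'s witness. Each $H_i$ is nonempty by (W3).

\medskip\noindent\emph{Choosing the group.}
Take a maximum matching in the graph that joins each $i\in Z$ to the goods of $H_i$. If it covers $Z$, put $Y=Z$. Otherwise, fix an unmatched agent $i_0$, and let $Y$ be the set of matched agents reachable from $i_0$ by alternating paths. In this second case, every good of $H_i$, for $i\in Y\cup\{i_0\}$, is matched to an agent of $Y$. Using (W2) in the first case, we get in both cases
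\[
e:=|Y|\ge|H_i|\ge1\qquad\text{for all } i\in Y.
\]
Let $s_i\in H_i$ be the good matched to $i\in Y$, and let $S=\{s_i:i\in Y\}$. While some $i\in Y$ has a good $g\in H_i\setminus S$ with $\gamma_i(g)>\gamma_i(s_i)$, replace $s_i$ by $g$. Each agent moves at most $n$ times. At the end,
\begin{equation}\label{eq:unpicked}
\gamma_i(H_i\setminus S)\le |H_i|\,\gamma_i(s_i)\le e\,\gamma_i(s_i)\qquad\text{for all } i\in Y.
\end{equation}

\noindent\emph{Dividing $L=L(S)$.}
Define $u_i(g)=\min\{v_i(g),b_i(g),\eps_i\}$, and let $(L_i)_{i\in Y}$ be the partition of $L$ that Lemma~\ref{lem:ef1} gives for these valuations. Now fix $i\in Y$, and omit the subscript from her witness and her valuations.

Put $a(g)=\min\{b(g),\eps\}$. Every bundle $B$ has $a(B)=\Gamma$, so $a(L)=e\Gamma-a(S)$. The difference $a(g)-u(g)$ lies between $0$ and $\delta(g)$. Its sum is therefore at most $\delta(R)$ over $R$, and it is at most $\Gamma$ over each of the $q$ deleted bundles. Hence
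\[
u(L)\ge(e-q)\Gamma-\delta(R)-a(S).
\]
Since $v(g)<4$ for all $g$, we have
\begin{equation}\label{eq:seed}
\gamma(g)+b(g)<\eps<1\qquad\text{for all } g\in H.
\end{equation}
In particular $e\ge|H|>\gamma(H)>3q$, so $e>q$. By (W1) and (W3),
\[
u(L)\ge3(e-q)-\delta(R)-a(S)>3e-\gamma(H)-a(S).
\]
By~\eqref{eq:seed}, each good of $S$ contributes at most $\eps$ to $\gamma(H\cap S)+a(S)$. Together with~\eqref{eq:unpicked}, this gives $u(L)>e\,(3-\eps-\gamma(s_i))$. Lemma~\ref{lem:ef1} now yields
\begin{equation}\label{eq:three}
u(L_i)>3-2\eps-\gamma(s_i)>\eps-\gamma(s_i).
\end{equation}

Add $s_i$ to $L_i$. If this exceeds a threshold, drop one other good from the category of $s_i$. The dropped good has $u$-value at most $b(s_i)$. The resulting feasible set is therefore worth at least
\[
v(s_i)+u(L_i)-b(s_i)=4-\eps+\gamma(s_i)+u(L_i)>4
\]
to agent $i$. These $e$ sets are disjoint, and we complete them to a partition of $S\cup L$.
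\end{proof}

We can now verify Algorithm~\ref{alg:main} by induction on $n$. Each iteration of the loop removes at least one agent and gives her an acceptable bundle. If the loop ends with $Z\ne\emptyset$, then Lemma~\ref{lem:stuck} applies to every agent of $Z$, so Step~\ref{step:group} can be carried out. Steps~\ref{step:single} and~\ref{step:group} both give acceptable bundles to at least one agent, and by Lemma~\ref{lem:valid} the other agents still have shares of at least $7$. This proves the theorem.

\EXIST*

\section{The Structure of a Stuck Divider: Proof of Lemma~\ref{lem:stuck}}\label{sec:stuck}
Let $v$ be the agent's valuation. Fix a partition $P_1,\dots,P_n$ of all the goods into bundles of value at least $7$. Let $\cB$ be a partition of $R$ into $n-q$ bundles that maximizes
\[
\Phi(\cB)=\sum_{B\in\cB}\min\{v(B),4\}.
\]
By assumption, some $B_0\in\cB$ has value $\theta<4$. Let $b_h$ be the least value of a good in $B_0\cap C_h$, and let $\beta=\sum_hk_hb_h\le\theta$. Define $b(g)$ and $\delta(g)$ as in Definition~\ref{def:witness}. Put $w(g)=(v(g)-b(g))^+$, and call $g$ \emph{raised} if $w(g)>0$. Every bundle $B$ satisfies
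\begin{equation}\label{eq:value}
v(B)=\beta+w(B)-\delta(B).
\end{equation}
We will show that $(b_1,\dots,b_\ell,\beta-3)$ is a witness.

The maximality of $\Phi$ is used only through the following facts.
\begin{enumerate}[label=(I\arabic*)]
\item No rearrangement of $\cB$ increases the value of $B_0$ and leaves every other changed bundle acceptable.
\item If $B\in\cB$ and $v(B)>4$, then no exchange of goods between $B$ and $B_0$ increases the value of $B_0$ by an amount strictly between $0$ and $v(B)-\theta$.
\item If $B\in\cB$ and $v(B)>4$, then $B$ contains a raised good, and every raised $g\in B$ has $w(g)\ge v(B)-\theta$. In particular, $v(B)<8$.
\end{enumerate}
Fact (I1) is immediate. After an exchange as in (I2), both values exceed $\theta$ and their sum exceeds $\theta+4$, so $\Phi$ would increase. For (I3), a raised good exists by~\eqref{eq:value}. Swapping it with a least valuable good of $B_0$ from the same category increases the value of $B_0$ by $w(g)$, so (I2) applies.

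Call $B\in\cB$ \emph{rich} if $v(B)>7$. We have $v(R)\ge7n-4q\ge7(n-q)$, while $B_0$ is worth less than $4$ and every bundle of $\cB$ is worth less than $8$. Hence \emph{there are at least four rich bundles}.

\subsection{A Pricing Argument}
Suppose in this subsection that $\beta>3$. Put $\eps=\beta-3\in(0,1)$, and define $\gamma$ and $\Gamma$ as in Definition~\ref{def:witness}. Then $\gamma(g)=(w(g)-4+\eps)^+<\eps$ and $\Gamma\ge\min\{\beta,\eps\}=\eps$. Define the price
\[
p(g)=\min\{w(g),4-\eps\}+\min\bigl\{v(g),(b(g)-\eps)^+\bigr\}\le v(g).
\]
Over any bundle, the numbers $(b(g)-\eps)^+$ add up to $\beta-\Gamma$. Since $(4-\eps)+\beta=7$, we get
\begin{equation}\label{eq:cheap}
p(B)\le7-\Gamma\quad\text{if the bundle $B$ has at most one raised good, or if } w(B)\le4-\eps.
\end{equation}

\begin{claim}\label{claim:price}
If $p(B)\le7-\Gamma$ for every $B\in\cB$, then $\Gamma>3$.
\end{claim}
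\begin{proof}
We first show that $p(P)\ge7-\Gamma$ for each $P\in\{P_1,\dots,P_n\}$. Write $v(g)=p(g)+\gamma(g)+\lambda(g)$. Then $0\le\lambda(g)\le\min\{b(g),\eps\}$, so $\lambda(P)\le\Gamma$. Moreover, $\lambda(g)=0$ whenever $v(g)\le(b(g)-\eps)^+$.
\begin{itemize}
\item If $\gamma(P)=0$, then $p(P)=v(P)-\lambda(P)\ge7-\Gamma$.
\item If at least two goods of $P$ have $\gamma>0$, then $p(P)\ge8-2\eps>7-\eps\ge7-\Gamma$.
\item Suppose that exactly one good of $P$ has $\gamma>0$. If $v(g)\ge(b(g)-\eps)^+$ for all $g\in P$, then $p(P)\ge(4-\eps)+(\beta-\Gamma)=7-\Gamma$. Otherwise, some $g\in P$ has $b(g)>\eps$ and $\lambda(g)=0$. Then $\lambda(P)\le\Gamma-\eps$ and $\gamma(P)<\eps$, so again $p(P)\ge7-\Gamma$.
\end{itemize}
Thus all the goods together cost at least $n(7-\Gamma)$. If $\Gamma\le3$, then $B_0$ and each deleted bundle cost less than $4\le7-\Gamma$, and the other bundles of $\cB$ cost at most $7-\Gamma$. This is a contradiction.
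\end{proof}

\subsection{Case 1: Every Good of $B_0$ Is Worth at Most 3}
We first show that a rich bundle $X$ has exactly one raised good. Put $D=v(X)-\theta>3$. By (I3), $X$ has a raised good, and each of its raised goods is worth more than $3$. Suppose that there are two.

Match the goods of $X$ with those of $B_0$ within categories. For each matched couple, consider the value of the good in $X$ minus the value of the good in $B_0$. These differences add up to $D$. Both raised goods have positive differences, which are at least $D$ by (I2). Every negative difference is at least $-3>-D$. Start with the difference of one raised good and add the negative differences one at a time. The sum starts at $D$ or more, ends below $D$, and moves in steps smaller than $D$. Some partial sum therefore lies in $(0,D)$, contrary to (I2).

Let $g_X$ be the raised good of $X$. From~\eqref{eq:value} and $w(g_X)<4$ we get $\beta>3$, so $\eps=\beta-3\in(0,1)$. The inequalities $v(X)>7$ and $v(g_X)<4$ then give
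\begin{equation}\label{eq:rich}
w(g_X)>4-\eps+\delta(X)\qquad\text{and}\qquad\delta(X)+b(g_X)<\eps .
\end{equation}

\begin{claim}\label{claim:donors}
Every $B\in\cB$ with at least two raised goods has $w(B)\le4-\eps$.
\end{claim}
\begin{proof}
Suppose that $w(B)>4-\eps$. Then $B\ne B_0$, since $w(B_0)=\theta-\beta<1$. Take two rich bundles $X_1$ and $X_2$. They differ from $B$, as each has only one raised good. We use them to bring the goods of $B$ almost up to their levels.

View a bundle as having $k_h$ slots of weight $b_h$ for each $h$, and place the goods of $B$, $X_1$, and $X_2$ in their slots arbitrarily. The total weight is $3+\eps$, and no slot weighs more than $3$. The slots can therefore be split into two classes of weight at least $\eps$ each. Indeed, if some slot weighs at least $\eps$, let it form a class by itself. Otherwise, collect slots until their weight first reaches $\eps$; it is then below $2\eps$.

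Define the \emph{shortfall} of $X_j$ in a slot to be $\delta(g)$ if the slot holds a non-raised good $g$, and $b(g_{X_j})$ if it holds $g_{X_j}$. By~\eqref{eq:rich}, the shortfalls of each $X_j$ add up to less than $\eps$. There are two ways to assign one class to $X_1$ and the other to $X_2$. In at least one of them, the shortfalls in the assigned slots add up to less than $\eps$ in total. Fix such an assignment.

In each slot assigned to $X_j$, swap the goods of $X_j$ and $B$ if the good of $X_j$ is non-raised and is the more valuable of the two. The bundle $X_j$ keeps $g_{X_j}$ and all its goods in the other class. Its new value is thus at least $w(g_{X_j})+\eps-\delta(X_j)$, which exceeds $4$ by~\eqref{eq:rich}. The bundle $B$ becomes a bundle $B'$ with the same raised goods and with $\delta(B')<\eps$.

Finally, take a raised good $f\in B'$ with $w(f)\le w(B)/2$, and swap it with a least valuable good of $B_0$ from the same category. The value of $B_0$ increases. By~\eqref{eq:value}, the new value of $B'$ exceeds $\beta+w(B)/2-\eps=3+w(B)/2>4$. This contradicts (I1).
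\end{proof}

Claim~\ref{claim:donors}, inequality~\eqref{eq:cheap}, and Claim~\ref{claim:price} give (W1). A good with $\gamma>0$ has $w>4-\eps$, so by Claim~\ref{claim:donors} it is the only raised good of its bundle. This gives (W2).

Claim~\ref{claim:donors} also shows that $w(B)\le4-\eps+\gamma(B)$ for all $B\in\cB$. By~\eqref{eq:value}, this means that $v(B)\le7+\gamma(B)-\delta(B)$. The inequality is strict for $B_0$, because $\delta(B_0)=0$. Adding the deleted bundles, we obtain
\[
7n<7(n-q)+\gamma(R)-\delta(R)+4q,
\]
which is (W3). So the agent has a witness in Case 1.

\subsection{Case 2: Some Good of $B_0$ Is Worth More Than 3}
We show that this case is impossible. Let $g_0\in B_0\cap C_c$ have $v(g_0)>3$. The other goods of $B_0$ are worth less than $1$ in total, so $b_h<1$ for all $h\ne c$. If $k_c\ge2$, then also $b_c<1$ and $\beta<2$. If $k_c=1$, then $b_c=v(g_0)$, and every good of $C_c$ has $w<1$.

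Call a good \emph{large} if it is worth at least $2$. Call $B\in\cB$ a \emph{pair} if it contains at least two large goods. Any two large goods are together acceptable.
\begin{enumerate}[label=(P\arabic*)]
\item A pair has exactly two large goods, and its other goods are not raised.
\end{enumerate}
Indeed, by (I1), a pair cannot contain a raised good in addition to two large goods, since we could swap that good into $B_0$. Moreover, a bundle has at most one good that is large and not raised, because such a good must lie in $C_c$ with $k_c=1$. Three large goods would thus include a raised one.

Put $b'_h=b_h$ for $h\ne c$. Let $b'_c$ be the greatest value of a non-large good of $C_c$ that lies in a pair, or $0$ if there is no such good. By (P1), $b'_c\le b_c$. Let $\beta'=\sum_hk_hb'_h$, and let $w'(g)=(v(g)-b'_h)^+$ for $g\in C_h$. Every bundle $B$ has $v(B)\le\beta'+w'(B)$, and the non-large goods of a pair have $w'=0$.
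\begin{enumerate}[label=(P\arabic*),start=2]
\item If $B\in\cB$ is not a pair, then $w'(B)\le6$ and $B$ is not rich.
\end{enumerate}
This is clear if $v(B)\le6$, so suppose that $v(B)>6$. By (I3), the raised goods of $B$ have $w>2$ and are large. So there is exactly one raised good $f$, and no other good of $B$ is large. By~\eqref{eq:value} we have $\beta>2$, so $k_c=1$ and $f\notin C_c$. Hence $B$ consists of $f$, a good of $C_c$ worth less than $2$, and non-raised goods outside $C_c$. These last goods have $w'=0$ and are worth less than $1$ in total. Therefore $w'(B)<6$ and $v(B)<7$, which proves (P2).

In particular, the rich bundles are pairs. Call a pair \emph{open} if $k_c\ge2$ or if neither of its large goods lies in $C_c$.

\paragraph{Case 2a: some pair is open.}
We claim that every large good $g$ in a pair satisfies
\begin{equation}\label{eq:notdecisive}
w'(g)<4-\beta'.
\end{equation}
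Suppose not. Start with $B_0\setminus\{g_0\}$. If $b'_c>0$, add a non-large good of $C_c$ of value $b'_c$, taken from a pair. Then add $g$, and drop another good of its category if the threshold is exceeded. The resulting feasible set is worth at least $\beta'+w'(g)\ge4$.

Let $g'$ be the other large good in the pair of $g$. If $\{g',g_0\}$ is feasible, we use it in place of that pair. Otherwise $k_c=1$ and $g'\in C_c$, so that pair is not open. We then take an open pair, with large goods $f$ and $f'$, and replace the two pairs by the feasible sets $\{g',f\}$ and $\{g_0,f'\}$. All other pairs keep their two large goods, and the remaining bundles are unchanged. Completing these disjoint sets to a partition of $R$ contradicts (I1). This proves~\eqref{eq:notdecisive}.

Applied to a rich pair, \eqref{eq:notdecisive} gives $7<\beta'+2(4-\beta')$, so $\beta'<1$. Define the price
\[
p'(g)=\begin{cases}3&\text{if } 3<w'(g)<4-\beta',\\ w'(g)&\text{otherwise,}\end{cases}
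\]
and call the goods of the first kind \emph{discounted}. Each $P_j$ has $w'(P_j)\ge7-\beta'>6$. If $P_j$ has no discounted good, or at least two, then clearly $p'(P_j)\ge6$. If it has exactly one, then its other goods have total $w'$ greater than $3$, and again $p'(P_j)\ge6$.

On the other hand, each pair costs at most $6$ by~\eqref{eq:notdecisive}, and every other bundle of $\cB$ costs at most $6$ by (P2). The bundle $B_0$ and the deleted bundles cost less than $4$ each. The total price is thus less than $6n$, a contradiction.

\paragraph{Case 2b: no pair is open.}
Since pairs exist, $k_c=1$. Write $\beta=v(g_0)+\zeta$, where $\zeta=\sum_{h\ne c}k_hb_h$. Then $\beta>3$, so the pricing argument applies, and $\zeta<\eps=\beta-3<1$. It follows that $\Gamma=\eps+\zeta<2$. We show that $p(B)\le7-\Gamma$ for all $B\in\cB$, which contradicts Claim~\ref{claim:price}.

By~\eqref{eq:cheap} and $p\le v$, we may assume that $B$ has at least two raised goods and that $v(B)>5$. By (I3), its raised goods have $w>1$, so they lie outside $C_c$. They cannot all be large, since $B$ would then be an open pair by (P1). Hence $B$ has a raised good $f$ with $1<w(f)\le v(f)<2$.

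Exchange $f$, together with all goods of $B\setminus C_c$ that have $\delta>0$, for distinct goods of $B_0$ from the same categories. The bundle $B_0$ gives up less than $1$ and receives $f$, so its value increases. By (I2), the new value of $B$ is at most $\theta$. This new value is also at least $z+\zeta+w(B)-w(f)$, where $z$ is the value of the good in $B\cap C_c$. Since $(b_h-\eps)^+=0$ for $h\ne c$, we conclude that
\[
p(B)\le z+w(B)\le\theta-\zeta+w(f)<6-\zeta<7-\Gamma .
\]
Thus Case 2 cannot occur, and Lemma~\ref{lem:stuck} is proved.\qed

\section{A Polynomial-Time Algorithm: Proof of Theorem~\ref{thm:algo}}\label{sec:algo}
Two parts of the preceding argument are not yet efficient: the maximization of $\Phi$, and the scaling by the unknown shares. We replace the first by local search and the second by a search over targets.

\paragraph{Local search.}
Suppose that all values are multiples of $1/Q$, for an integer $Q$. Section~\ref{sec:stuck} appeals to the maximality of $\Phi$ only for the following rearrangements:
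\begin{itemize}
\item swaps of a single good with $B_0$;
\item the partial exchanges at the start of Case 1;
\item the rearrangement in Claim~\ref{claim:donors};
\item the rearrangements in Cases 2a and 2b.
\end{itemize}
Once the arbitrary choices in them are fixed, there are polynomially many of these, and each can be constructed from $\cB$ in polynomial time. None of the constructions refers to $P_1,\dots,P_n$.

An agent starts from any partition of $R$ into $n-q$ bundles. As long as it has an unacceptable bundle $B_0$ and one of these rearrangements increases $\Phi$, she applies that rearrangement. There are at most $4nQ$ steps. If she ends with an unacceptable $B_0$, she tests whether $(b_1,\dots,b_\ell,\beta-3)$ is a witness. By Section~\ref{sec:stuck}, the test can fail only if her share is below $7$.

We use this procedure for the loop condition of Algorithm~\ref{alg:main}. By Lemma~\ref{lem:valid}, shares never decrease in the recursion. So in time polynomial in the input size and $Q$, the algorithm either gives everyone an acceptable bundle, or names an agent whose share in its input is below $7$.

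\paragraph{Targets.}
Assume that $\eta<1$, and write $\mu_i=\CMMS_i$. Running the $1/2$-$\MMS$ algorithm of~\cite{HH22} on $n$ copies of agent $i$, and doubling the value of the worst bundle, gives a target $t_i\in[\mu_i,2\mu_i]$. This also identifies the agents with $\mu_i=0$, whom we treat as in Section~\ref{sec:exist}. Let $Q=\lceil m/\eta\rceil$, where $m$ counts the added goods too. Run the algorithm on the values
\[
\tilde v_i(g)=\frac1Q\left\lfloor\frac{7Q\,v_i(g)}{t_i}\right\rfloor,
\]
which are still ordered. If $\mu_i\ge(1+\eta)t_i$, then the share of agent $i$ under $\tilde v_i$ is at least $7(1+\eta)-m/Q\ge7$. So whenever the algorithm names agent $i$, we know that $\mu_i<(1+\eta)t_i$. In that event we divide $t_i$ by $1+\eta$ and start again.

Each agent is named $O(1/\eta)$ times, and $\mu_i\le(1+\eta)^2t_i$ holds throughout. The final allocation satisfies
\[
v_i(A_i)\ge\tfrac47\,t_i\ge\tfrac47(1+\eta)^{-2}\mu_i\ge\left(\tfrac47-2\eta\right)\mu_i .
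\]
Replacing $\eta$ by $\eta/2$ proves the theorem.

\ALGO*

\section{Limitation of the Lone Divider Under Cardinality Constraints}\label{sec:barrier}
The usual lone-divider analysis rests on the following property: after any $q$ bundles worth less than $\alpha\,\CMMS_i$ are removed, agent $i$ can split the rest into $n-q$ bundles worth at least $\alpha\,\CMMS_i$. Without constraints this holds for $\alpha=2/3$~\cite{KPW18}. Under cardinality constraints it fails for every $\alpha>1/2$.

\begin{example}
Fix $r\ge3$, and let $n=r(r-2)+(r-1)$. Each of the categories $C_1,\dots,C_r$ has threshold $1$ and contains $r-2$ goods of value $0$ and $n-r+2$ goods of value $1$. One further category has a threshold equal to its size. It contains $r(r-2)$ \emph{heavy} goods of value $r-1$ and $(r-1)(r-2)$ \emph{light} goods of value $1$.
\end{example}

The maximin share is $2r-2$, because the goods can be split into $n$ feasible sets of exactly this value. Of these, $r(r-2)$ sets take a heavy good, a zero from one of $C_1,\dots,C_r$, and a one from each of the others. The remaining $r-1$ sets take $r$ ones and $r-2$ light goods.

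Now remove $r-2$ sets, each consisting of $r-1$ light goods and one zero from each of $C_1,\dots,C_r$. Each removed set is worth exactly half of the share. The rest must be split into $r(r-2)+1$ feasible sets, and one of them has no heavy good. No light goods remain, so that set is worth at most $r$. The ratio $r/(2r-2)$ tends to $1/2$.

\section{Conclusion and Future Work}
Under cardinality constraints, every agent can be guaranteed $4/7$ of her maximin share, and this factor can be approached in polynomial time. We do not know the optimal factor, which lies between $4/7$ and $20/21$.

The natural next goal is $2/3$, as is known for a single category, and we have not been able to reach it. Our bottleneck is inequality~\eqref{eq:three}. There, the bound $\Gamma>3$ must cover three quantities, each of which may be close to $1$: the loss associated with the goods of $S$, the rounding loss in Lemma~\ref{lem:ef1}, and the amount by which $s_i$ falls short of being acceptable. It would also be interesting to go beyond $1/2$ with lower quotas, or for laminar matroids. In the latter setting our reduction to ordered instances is no longer available.

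\end{document}
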